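\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Sorting by Short Swaps is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is NP-hard to sort a permutation with the fewest swaps of
entries at distance at most \(k\), for every fixed \(k\geq2\). The case \(k=2\),
\emph{sorting by short swaps}, had been open since Heath and Vergara gave a
\(2\)-approximation for it (J.~Comput.~Biol.\ '03). The same reduction shows that
token swapping is NP-hard on \(2\times n\) grids and on square grids. Both
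thresholds are \emph{tight}: for \(k=1\), and for grids with one row, the optimum
is the number of inversions.
\end{abstract}

\section{Introduction}

Imagine a row of numbered cards that must be put in order by exchanging two
cards at a time. If only neighbors may be exchanged, the number of exchanges
needed is the number of inversions~\cite{Knu98}. What happens if we may also
reach over one card? Questions of this kind arise in the study of short genome
rearrangements~\cite{HV03,GLD15} and in compiling quantum circuits for hardware
with local interactions~\cite{CSU19}. Their common formulation is \emph{token
swapping}~\cite{YDI15}. Each vertex of a graph holds one token, and each token has
its own target vertex. A \emph{swap} exchanges the tokens at the two ends of an
edge, and the goal is to bring all tokens to their targets with the fewest swaps.

The difficulty of this problem depends on the graph. It is solvable in polynomial
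time on paths, cycles, cliques and complete bipartite
graphs~\cite{Jer85,YDI15}. It is NP-hard in general~\cite{MNO16}, and remains so on
bipartite graphs of maximum degree three~\cite{KSY19}, on graphs of constant
treewidth and diameter~\cite{BMR18}, and on trees~\cite{ADK22}.

Our subject is the \(k\)-th power of a path. This graph, denoted by \(P_n^k\), has
vertices \(1,\ldots,n\) and an edge \(\{u,v\}\) whenever
\[
    1\leq |u-v|\leq k.
\]
Token swapping on \(P_n^k\) is the problem of sorting a permutation by exchanging
entries at most \(k\) positions apart. For \(k=2\) such an exchange is called a
\emph{short swap}. A short swap reverses a window of two or three entries, so this
case is also the problem of sorting an unsigned permutation by reversals of
length at most three.

Heath and Vergara~\cite{HV03} gave a \(2\)-approximation for sorting by short swaps
in 2003. A short swap removes at most three inversions, and it lowers the total
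displacement of the entries by at most four. Zhang \textit{et al.}~\cite{ZZJ18}
showed that one can decide in linear time whether either of the two resulting
lower bounds is attained. The complexity of finding an optimal sequence, however,
has remained open.

The known hardness proofs for token swapping do not help here, because they build
a graph that is tailored to the instance being reduced. For short swaps there is
only one graph of each size, and the whole instance has to be written into the
permutation. This leaves the following question.

\begin{center}
\emph{How far may a swap reach\\ before optimal sorting becomes NP-hard?}
\end{center}
It turns out that reaching over a single entry is enough.

\begin{theorem}
\label{thm:power}
For every fixed \(k\geq2\), token swapping on the graphs \(P_n^k\) is NP-complete.
In particular, sorting by short swaps is NP-hard.
\end{theorem}

The construction also applies to full rectangular grids, for which we know of no
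earlier hardness result.

\begin{theorem}
\label{thm:grid}
Token swapping is NP-complete on \(h\times n\) grids for every fixed \(h\geq2\), and
on \(n\times n\) grids.
\end{theorem}

Since \(k=1\) and \(h=1\) both give a path, the two theorems determine the complexity
for every fixed \(k\) and every fixed \(h\). They also show that token swapping is
NP-hard on graphs of bandwidth two, whereas a connected graph of bandwidth one is
a path.

We reduce from \textsc{Numerical Matching with Target Sums}. The residue classes
modulo \(k\) split \(P_n^k\) into \(k\) \emph{tracks}. On each track, a long train of
\emph{heavy} tokens has to pass a long train of \emph{light} tokens. This takes many
swaps, but the tracks may advance independently, so any relative offset between
them is available at no extra cost. A heavy token can therefore overtake many
others cheaply, by stepping off its track and returning later. At each such step
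it trades places with a light token, and the two tokens are shifted within their
trains by essentially the same amount. A tight budget forces these trades to be
exactly the ones that certain light tokens need anyway. The shifts of the light
tokens must then add up to the shifts of the heavy ones, which is a numerical
matching. As in~\cite{HV03,MNO16,BMR18,ADK22}, we measure a solution against the
distance that the tokens have to travel.

The hardness comes entirely from the order within the trains. If we only
distinguish heavy tokens from light ones, we obtain token swapping with two
colors, which is solvable in polynomial time on every graph~\cite{YHK18}.

\paragraph{Other related work.}
On general graphs, token swapping has a \(4\)-approximation~\cite{MNO16}, and Hiken
and Wein~\cite{HW25} showed that it is NP-hard to approximate within any factor
below \(14/13\). Finding a shortest solution to the \((n^2-1)\)-puzzle is
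NP-hard~\cite{RW90}; this problem is also posed on a grid, but every move must
involve the blank. Approximation algorithms are known for sorting by short
block-moves~\cite{HV00} and for sorting signed permutations by short
reversals~\cite{GLD15}. We do not settle the complexity of these last two problems.

\section{Preliminaries}
\label{sec:prelim}

We write \([m]:=\{1,\ldots,m\}\), and \(\ind{Q}\) is \(1\) if the condition \(Q\) holds and
\(0\) otherwise. An instance of token swapping consists of a connected graph, a
\emph{start} placement, a \emph{target} placement, and a budget \(K\). A
\emph{solution} is a sequence of swaps leading from the start to the target, and the
question is whether some solution has length at most \(K\). On \(n\) vertices,
\(O(n^2)\) swaps always suffice~\cite{YDI15}, so the problem is in NP.

In \textsc{Numerical Matching with Target Sums} we are given positive integers
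\(a_1,\ldots,a_m\), \(b_1,\ldots,b_m\) and \(c_1,\ldots,c_m\). We must decide whether
there are permutations \(\sigma,\tau\) of \([m]\) with
\(a_{\sigma(t)}+b_{\tau(t)}=c_t\) for all \(t\in[m]\). This problem is NP-complete even
when the numbers are written in unary~\cite[Problem SP17]{GJ79}.

We use the same coordinates for both kinds of graph. Each graph contains \(k\)
disjoint induced paths on \(N\) vertices, called \emph{tracks} and numbered
\(0,\ldots,k-1\). Track numbers are taken modulo \(k\). The \(j\)-th vertex of track \(r\)
is denoted by \((r,j)\), and \(j\) is its \emph{column}. The words ``left'' and ``right''
refer to columns. There are numbers \(\eps_0,\ldots,\eps_{k-1}\in\{0,1\}\) such that
\((r,j)\) is adjacent to \((r+1,j+\eps_r)\) whenever both vertices exist. We call this
edge, directed from the first vertex to the second, a \emph{link}.
\begin{itemize}
\item In \(P_{kN}^k\), let \((r,j)\) be the vertex \(kj-r\), for \(0\leq r\leq k-1\) and
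\(j\in[N]\). The edges of the tracks are the edges of length \(k\). The links are the
edges of length \(k-1\), directed toward the larger endpoint. Thus \(\eps_r=1\) for
\(r\leq k-2\), and \(\eps_{k-1}=0\).
\item In the \(h\times N\) grid, we set \(k:=2\) and take the first two rows as the
tracks, with \(\eps_0=\eps_1=0\). Every edge between the two tracks is a link in both
directions.
\end{itemize}
In both cases, let \(E:=\sum_r\eps_r\), so that \(0\leq E\leq k-1\).

Every token that starts on a track will have one of two \emph{types}, heavy or light.
The tokens in the other rows of a grid are \emph{idle}: they start at their targets.
The \emph{heavy list} of a track is the sequence of heavy tokens on it, from left to
right, and the \emph{light list} is defined likewise. The \emph{rank} of a token is the
number of tokens that precede it in its list.

Two kinds of swap play a special role. A \emph{slide} exchanges a heavy token at
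\((r,j)\) with a light token at \((r,j+1)\); it changes no list. A \emph{transfer}
exchanges a heavy token at the tail of a link with a light token at its head. It
takes the heavy token from some track \(r\) to track \(r+1\), and the light token from
track \(r+1\) to track \(r\).

\section{The Reduction}
\label{sec:reduction}

We prove Theorems~\ref{thm:power} and~\ref{thm:grid} together. Take an instance of
\textsc{Numerical Matching with Target Sums} written in unary. Append \(k-2\) further
sequences consisting of ones, and add \(k-2\) to every target sum. This gives \(k\)
sequences of positive integers
\[
    a^r_1\geq a^r_2\geq\cdots\geq a^r_m \qquad (0\leq r\leq k-1),
\]
which we have sorted, and targets \(c_1,\ldots,c_m\). Here \(r\) is an index and not an
exponent. A \emph{matching} is a tuple \((\sigma_0,\ldots,\sigma_{k-1})\) of permutations
of \([m]\) such that
\begin{equation}
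\label{eq:matching}
    \sum_{r=0}^{k-1}a^r_{\sigma_r(t)}=c_t \qquad\text{for all }t\in[m].
\end{equation}
A matching exists if and only if the original instance is a yes-instance. Call a
tuple of permutations \emph{tidy} if equal numbers are used in order of their indices,
that is, if \(t<t'\) and \(a^r_{\sigma_r(t)}=a^r_{\sigma_r(t')}\) imply
\(\sigma_r(t)<\sigma_r(t')\). Any matching can be made tidy by reordering equal
numbers. Let \(A\) be the largest of all the \(a^r_i\) and \(c_t\), and set
\[
    S:=7km,\qquad W:=S(A+1).
\]

Addition will be carried out by the following identity.

\begin{observation}
\label{obs:shift}
Suppose that no idle token is on a track. If a transfer from track \(r\) to track
\(r+1\) changes the rank of its heavy token from \(\mu\) to \(\mu'\), and the rank of its
light token from \(\lambda\) to \(\lambda'\), then
\[
    \mu'-\mu=\lambda'-\lambda+\eps_r.
\]
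\end{observation}

\begin{proof}
Let the link go from \((r,j)\) to \((r+1,j+\eps_r)\). To the left of its tail there are
\(\mu\) heavy and \(\lambda'\) light tokens, so \(j-1=\mu+\lambda'\). To the left of its head
there are \(\mu'\) heavy and \(\lambda\) light tokens, so \(j+\eps_r-1=\mu'+\lambda\).
Subtracting gives the claim.
\end{proof}

We now describe the start and target lists. The light lists encode the numbers
\(a^r_i\), and the heavy lists encode the numbers \(c_t\). Tokens of each type are either
\emph{ordinary} or \emph{special}. An ordinary token has its target on the track where
it starts, and the ordinary tokens of each list have the same order at the start
and at the target.

\paragraph{Summand gadget.}
Each track has \(kW\) ordinary light tokens, divided from left to right into
\emph{zones} \(0,\ldots,k-1\) of \(W\) tokens each. For every \(r\) there is also a
\emph{group} of special light tokens \(y^r_1,\ldots,y^r_m\). They start on track \(r+1\), in
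this order, immediately before the first ordinary token of zone \(r\). Their targets
are on track \(r\), where \(y^r_i\) is to be preceded by exactly
\[
    s^r_i:=Sa^r_i+g^r_i,
    \qquad\text{with}\qquad
    g^r_i:=\bigl|\{j\in[m]:a^r_j>a^r_i\}\bigr|,
\]
ordinary tokens of zone \(r\). Tokens with the same value of \(s^r_i\) are placed in order
of increasing \(i\). Since \(0\leq g^r_i<m<S\), we have \(0<s^r_i<W\), and \(s^r_j>s^r_i\)
whenever \(a^r_j>a^r_i\). We count the tokens of group \(r\) as members of zone \(r\) of
whichever track holds them. Every track has \(q:=kW+m\) light tokens at the start and
at the target.

Moving one special token changes the ranks of others. The terms \(g^r_i\) are chosen so
that these changes cancel: the shift in rank of a token depends only on its number
and on how many tokens have been moved before it.

\begin{lemma}
\label{lem:summand}
Let \((\sigma_0,\ldots,\sigma_{k-1})\) be tidy. Starting from the initial light lists,
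perform the following \emph{step \((t,r)\)} for \(t=1,\ldots,m\) and, within each \(t\), for
\(r=0,\ldots,k-1\): delete \(y^r_{\sigma_r(t)}\) from the list of track \(r+1\), and insert
it into zone \(r\) of track \(r\) at the place prescribed by the target order. Then step
\((t,r)\) increases the rank of the moved token by
\[
    \Delta(t,r):=Sa^r_{\sigma_r(t)}+(t-1)+(m-t)\ind{r\geq1}-t\,\ind{r=k-1}.
\]
In particular, \(\Delta(t,r)>0\), and
\[
    \sum_{r=0}^{k-1}\Delta(t,r)=S\sum_{r=0}^{k-1}a^r_{\sigma_r(t)}+(k-1)(m-1)-1.
\]
\end{lemma}

\begin{proof}
Let \(i:=\sigma_r(t)\) and \(y:=y^r_i\). Before the step, \(t-1\) tokens of group \(r\) have
been moved. Let \(v\) of them have a number larger than \(a^r_i\). By tidiness, a token
\(y^r_j\) with \(a^r_j=a^r_i\) has been moved if and only if \(j<i\).

On track \(r+1\), the token \(y\) is preceded by \(rW\) ordinary tokens and by \(g^r_i-v\)
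tokens of its own group. The only other special tokens in this list are the moved
tokens of group \(r+1\). If \(r\leq k-2\), they lie in a later zone. If \(r=k-1\), they are
\(t\) tokens of group \(0\), and they precede \(y\). So the rank of \(y\) before the step is
\[
    \lambda=rW+(g^r_i-v)+t\,\ind{r=k-1}.
\]

On track \(r\), the token \(y\) is inserted after \(rW+s^r_i\) ordinary tokens and after
\(t-1-v\) tokens of its own group. The only other special tokens in this list are the
unmoved tokens of group \(r-1\). If \(r\geq1\), there are \(m-t\) of them, and they precede
\(y\). If \(r=0\), they lie in zone \(k-1\) and follow \(y\). So the rank of \(y\) after the
step is
\[
    \lambda'=rW+Sa^r_i+g^r_i+(t-1-v)+(m-t)\ind{r\geq1}.
\]
Hence \(\lambda'-\lambda=\Delta(t,r)\). The quantity \(\Delta(t,r)-Sa^r_i\) equals \(t-1\) for
\(r=0\), equals \(m-1\) for \(1\leq r\leq k-2\), and equals \(m-1-t\geq-1\) for \(r=k-1\). This
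gives the last two claims.
\end{proof}

\paragraph{Target-sum gadget.}
Each track has \(p:=mW\) heavy tokens, divided into \emph{blocks} of \(W\) consecutive
tokens. The blocks are numbered \(1,\ldots,m\) from \emph{right to left}. On track \(0\),
the leftmost token of block \(t\) is a special token \(x_t\). All other heavy tokens are
ordinary. The target heavy lists are obtained from the start lists by moving each
\(x_t\) to the right past
\[
    D_t:=Sc_t+(k-1)(m-1)-1+E
\]
tokens, which we say that \(x_t\) \emph{overtakes}. We have
\begin{equation}
\label{eq:D}
    |D_t-Sc_t|\leq km
    \qquad\text{and}\qquad
    2\leq D_t\leq W-1,
\end{equation}
so \(x_t\) stays within its block.

\paragraph{Assembling the instance.}
Let \(N:=p+q\). At the start, every track carries its heavy list followed by its light
list. At the target, every track carries its target light list followed by its target
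heavy list. For square grids we take \(h:=N\). The budget is
\[
    K:=kpq+m(k-E),
\]
which is \(kpq+m\) for \(P^k_{kN}\) and \(2pq+2m\) for a grid.

Call a solution \emph{regular} if it consists of slides and transfers only, every
\(y^r_i\) takes part in exactly one transfer, every \(x_t\) takes part in exactly \(k\)
transfers, and no other token takes part in any. A regular solution has length exactly
\(K\). Indeed, the sum of the columns of the heavy tokens grows by \(kpq\) in total. Each
\(x_t\) goes once around the tracks, so the \(km\) transfers account for \(mE\) of this
growth, and there are \(kpq-mE\) slides. The next lemma says that the budget allows
nothing else.

\begin{lemma}[Normal-form lemma]
\label{lem:normal}
Every solution of length at most \(K\) is regular.
\end{lemma}

Its proof, given in Section~\ref{sec:normal}, is the only place where we treat path
powers and grids separately. It remains to relate regular solutions to matchings.

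\begin{lemma}[From a matching to a solution]
\label{lem:complete}
If there is a matching, then there is a regular solution.
\end{lemma}

\begin{proof}
Fix a tidy matching. We proceed in rounds \(t=1,\ldots,m\). In round \(t\), the tokens of
block \(t\) on all tracks are \emph{active}, and no other heavy token moves. Blocks
\(m,\ldots,t+1\) are still at the left end of each track, and blocks \(t-1,\ldots,1\) have
already reached their targets at the right end. Define
\[
    o_0:=0,\qquad o_{r+1}:=o_r+\Delta(t,r)+\eps_r\quad(0\leq r\leq k-1).
\]
By Lemma~\ref{lem:summand} and~\eqref{eq:matching}, we have
\(0=o_0<o_1<\cdots<o_k=D_t\leq W-1\).

The round has stages \(r=0,\ldots,k-1\). We maintain the following conditions at the
beginning of stage \(r\).
\begin{enumerate}
\item[(a)] The light lists are those of Lemma~\ref{lem:summand} just before step
\((t,r)\).
\item[(b)] The token \(x_t\) is on track \(r\), with exactly \(o_r\) active tokens to its
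left.
\item[(c)] On every track, each light token that lies to the left of an active token
belongs to a zone with number less than \(r\).
\end{enumerate}
For \(r=0\), conditions (b) and (c) hold because block \(t\) has not yet moved.

Let \(y:=y^r_{\sigma_r(t)}\), and let \(\lambda\) and \(\lambda'\) be its ranks before and after
step \((t,r)\). By (c), each active token on track \(r\) has at most \(\lambda'\) light tokens
to its left. Slide these active tokens, the rightmost one first, until each has exactly
\(\lambda'\) light tokens to its left. Again by (c), all active tokens on track \(r+1\) are to
the left of \(y\), and there are at least \(W-1\geq o_{r+1}\) of them. Slide them until the
first \(o_{r+1}\) are immediately to the left of \(y\) and the others are immediately to its
right. Now \(x_t\) and \(y\) are in columns
\[
    1+(m-t)W+o_r+\lambda'
    \qquad\text{and}\qquad
    1+(m-t)W+o_{r+1}+\lambda,
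\]
respectively. Since \(\lambda'-\lambda=\Delta(t,r)\), the second column exceeds the first by
\(\eps_r\). The two tokens are therefore at the ends of a link, and we transfer them.

This puts \(y\) on track \(r\) with rank \(\lambda'\), so it carries out step \((t,r)\). It puts
\(x_t\) on track \(r+1\) with \(o_{r+1}\) active tokens to its left. No active token has passed
a light token of a zone beyond \(r\). Thus (a)--(c) are maintained.

After the last stage, \(x_t\) is back on track \(0\) and has overtaken exactly \(o_k=D_t\)
tokens. We end the round by sliding all active tokens past all remaining light tokens.
After round \(m\), every list is the target list, and on each track the light tokens
precede the heavy ones. This is the target placement, and the solution is regular.
\end{proof}

\begin{lemma}[From a solution to a matching]
\label{lem:sound}
If there is a regular solution, then there is a matching.
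\end{lemma}

\begin{proof}
In a regular solution, each \(x_t\) is transferred exactly once from track \(r\) to track
\(r+1\), for every \(r\). Its partner is a special light token making its only transfer, so
the partner started on track \(r+1\) and belongs to group \(r\). Call it
\(y^r_{\sigma_r(t)}\). Different values of \(t\) have different partners, so each \(\sigma_r\)
is a permutation of \([m]\).

Define the \emph{coarse rank} of a token as the number of \emph{ordinary} tokens that
precede it in its list. Slides change no list, and transfers move only special tokens.
Hence the coarse rank of a token changes only in its own transfers. Comparing the start
with the target, we see that the transfer of \(y^r_i\) raises its coarse rank by exactly
\(s^r_i\), and that the \(k\) transfers of \(x_t\) together raise its coarse rank by exactly
\(D_t\).

A heavy list never contains more than \(m\) special tokens. A light list never contains
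more than \(2m\), since it meets only two groups. So rank minus coarse rank lies in
\([0,m]\) for a heavy token and in \([0,2m]\) for a light token. By
Observation~\ref{obs:shift}, the changes in coarse rank of the two tokens in a transfer
differ by at most \(3m+1\leq4m\). Summing over the transfers of \(x_t\) gives
\[
    \Bigl|D_t-\sum_{r=0}^{k-1}s^r_{\sigma_r(t)}\Bigr|\leq4km.
\]
Together with~\eqref{eq:D} and \(|s^r_i-Sa^r_i|\leq m\), this yields
\[
    S\,\Bigl|c_t-\sum_{r=0}^{k-1}a^r_{\sigma_r(t)}\Bigr|\leq6km<S.
\]
The expression inside the absolute value is an integer, so it is zero. Thus
\((\sigma_0,\ldots,\sigma_{k-1})\) is a matching.
\end{proof}

Putting the three lemmas together gives the equivalence we need.

\begin{proposition}
\label{prop:correct}
A matching exists if and only if the constructed instance has a solution of length at
most \(K\).
\end{proposition}

\begin{proof}
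Given a matching, Lemma~\ref{lem:complete} provides a regular solution, which has length
\(K\). Conversely, a solution of length at most \(K\) is regular by Lemma~\ref{lem:normal},
and Lemma~\ref{lem:sound} then provides a matching.
\end{proof}

For fixed \(k\) we have \(N=O(m^2A)\). The numbers are given in unary, so the instance can
be built in polynomial time. Theorems~\ref{thm:power} and~\ref{thm:grid} follow.

\section{Proof of the Normal-Form Lemma}
\label{sec:normal}

For each kind of graph, we use a potential to measure how much of a swap is wasted. We
then show that the special tokens use up all the waste that the budget allows.

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Fix a solution of length at most \(K\). Each track is an induced path, so two tokens that
both remain on a track can change their order only by being swapped with each other.
Applying this to \(x_t\) gives the following fact.
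\begin{quote}
\((\dagger)\) If \(x_t\) never leaves track \(0\), then each of the \(D_t\geq2\) tokens that it
overtakes either leaves track \(0\) at some time or is swapped with \(x_t\).
\end{quote}
Steps 1a--1c deal with \(P^k_{kN}\), and Steps 2a--2c deal with grids.

\paragraph{Step 1a: waste and charges in a path power.}
Let \(\Phi\) be the sum of the vertices, viewed as integers, that hold heavy tokens. These
vertices are \(1,\ldots,kp\) at the start and \(kq+1,\ldots,kq+kp\) at the target, so \(\Phi\)
grows by \(k^2pq\). The \emph{waste} of a swap is \(k\) minus the increase in \(\Phi\) that it
causes. The total waste is at most
\[
    kK-k^2pq=km.
\]

When a swap takes a token from track \(r\) to track \(r'\), we \emph{charge} the token
\((r'-r)\bmod k\) if it is heavy and \((r-r')\bmod k\) if it is light. Charges lie in
\(\{0,\ldots,k-1\}\), and a token is charged \(0\) exactly when it stays on its track. Recall
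that vertex \(u\) is on track \((-u)\bmod k\). For a swap on the edge \(\{u,u+d\}\), where
\(1\leq d\leq k\), there are four cases.
\begin{center}
\begin{tabular}{lcccc}
\hline
tokens at \(u\) and \(u+d\) & name & waste & heavy charge & light charge\\
\hline
heavy, light & forward & \(k-d\) & \(k-d\) & \(k-d\)\\
light, heavy & backward & \(k+d\) & \(d\bmod k\) & \(d\bmod k\)\\
heavy, heavy & heavy--heavy & \(k\) & \(0\) or \(k\) & \(0\)\\
light, light & light--light & \(k\) & \(0\) & \(0\) or \(k\)\\
\hline
\end{tabular}
\end{center}
The last two columns give the total charge to the tokens of each type.

\paragraph{Step 1b: the light tokens.}
In every swap the light charge is at most the waste, and the inequality is strict for
backward and heavy--heavy swaps. Each \(y^r_i\) goes from track \(r+1\) to track \(r\), so its
total charge is at least \(1\). There are \(km\) such tokens, and the total waste is at most
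\(km\). Consequently, there are no backward or heavy--heavy swaps, each special light token
has total charge exactly \(1\), and each ordinary light token has total charge \(0\).

\paragraph{Step 1c: the heavy tokens.}
A heavy token ends on the track where it starts. Its total charge is therefore a multiple
of \(k\), and is at least \(k\) if it ever leaves that track. As there are no heavy--heavy
swaps, \((\dagger)\) shows that either \(x_t\) or at least two other tokens of its block leave
track \(0\). So the tokens of this block have total charge at least \(k\), with equality only
if all of it goes to \(x_t\).

The total heavy charge is thus at least \(km\). It also equals the total waste of the forward
swaps, which is at most \(km\). Hence each \(x_t\) has total charge \(k\), and every other heavy
token has total charge \(0\). Moreover, the forward swaps use up all the waste, so there are
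no light--light swaps.

Every swap is therefore forward. If \(d=k\), it is a slide. If \(d<k\), it charges its light
token \(k-d\), so \(d=k-1\) by Step~1b, and the swap is a transfer. A slide charges nothing,
and a transfer charges \(1\) to each of its two tokens. The total charges found above now say
exactly that the solution is regular.

\paragraph{Step 2a: waste and charges in a grid.}
Here \(k=2\), and we use the potential
\[
    \Psi:=\frac12\Bigl(\sum_{x\text{ heavy}}\operatorname{column}(x)
    -\sum_{y\text{ light}}\operatorname{column}(y)\Bigr),
\]
which grows by \(2pq\) from the start to the target. The \emph{waste} of a swap is now \(1\)
minus the increase in \(\Psi\), so the total waste is at most \(K-2pq=2m\). Waste is never
negative. It is zero only for a swap that moves a heavy token to the right and a light token
to the left.

Call a swap \emph{flat} if it is vertical, or if it exchanges two heavy tokens or two light
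tokens. A flat swap has waste \(1\), so there are at most \(2m\) flat swaps. In each of them,
we \emph{charge} \(1\) to both tokens. The total charge is at most \(4m\).

\paragraph{Step 2b: accounting for the charges.}
Each of the \(2m\) special light tokens changes rows, so it takes part in a vertical swap and
is charged at least \(1\). Next, consider block \(t\) of track \(0\). A token of this block that
leaves its row must return, and so takes part in at least two vertical swaps. If \(x_t\)
leaves its row, the block is therefore charged at least \(2\). If it does not, then by
\((\dagger)\) each overtaken token either leaves the row or is swapped with \(x_t\). Each of
them thus adds at least \(2\) to the charge of the block, for a total of at least \(4\).

These bounds add up to \(4m\), so all of them hold with equality. Each special light token
takes part in exactly one flat swap, each \(x_t\) takes part in exactly two, and all these
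swaps are vertical. No other token takes part in a flat swap. There are exactly \(2m\) flat
swaps, so every other swap has waste zero. In particular, no idle token ever moves, and all
swaps take place on the two tracks. Every swap is thus a slide or a vertical swap of two
special tokens.

\paragraph{Step 2c: every vertical swap is a transfer.}
As in the proof of Lemma~\ref{lem:sound}, the coarse rank of a token can change only in its
own vertical swaps. Suppose that two light tokens are swapped vertically. This is the only
vertical swap of either token, so they are some \(y^1_i\) on track \(0\) and some \(y^0_j\) on
track \(1\). Just before the swap, \(y^1_i\) still has its initial coarse rank \(W\). The token
\(y^0_j\) takes its place, and so has coarse rank \(W\) from then on. But the coarse rank of
\(y^0_j\) at the target is \(s^0_j<W\), a contradiction.

The \(2m\) special light tokens therefore take part in \(2m\) different vertical swaps, each
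with a heavy partner. These are all the vertical swaps. Since every edge between the tracks
is a link in both directions, each of them is a transfer. By Step~2b, the solution is
regular.
\end{proof}

\begin{thebibliography}{MNO\(^+\)16}

\bibitem[ADK\(^+\)22]{ADK22}
O.~Aichholzer, E.~D. Demaine, M.~Korman, A.~Lubiw, J.~Lynch, Z.~Mas\'arov\'a, M.~Rudoy,
V.~Vassilevska Williams, and N.~Wein.
Hardness of token swapping on trees. In \emph{ESA}, 2022. arXiv:2103.06707.

\bibitem[BMR18]{BMR18}
\'E.~Bonnet, T.~Miltzow, and P.~Rz\k{a}\.zewski.
Complexity of token swapping and its variants. \emph{Algorithmica}, 80, 2018.
arXiv:1607.07676.

\bibitem[CSU19]{CSU19}
A.~M. Childs, E.~Schoute, and C.~M. Unsal.
Circuit transformations for quantum architectures. In \emph{TQC}, 2019.

\bibitem[GJ79]{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
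W.~H. Freeman, 1979.

\bibitem[GLD15]{GLD15}
G.~R. Galv\~ao, O.~Lee, and Z.~Dias.
Sorting signed permutations by short operations.
\emph{Algorithms for Molecular Biology}, 10:12, 2015.

\bibitem[HV00]{HV00}
L.~S. Heath and J.~P.~C. Vergara.
Sorting by short block-moves. \emph{Algorithmica}, 28, 2000.

\bibitem[HV03]{HV03}
L.~S. Heath and J.~P.~C. Vergara.
Sorting by short swaps. \emph{Journal of Computational Biology}, 10(5):775--789, 2003.

\bibitem[HW25]{HW25}
S.~Hiken and N.~Wein.
Improved hardness-of-approximation for token-swapping. In \emph{ESA}, 2025.
arXiv:2410.19638.

\bibitem[Jer85]{Jer85}
M.~R. Jerrum.
The complexity of finding minimum-length generator sequences.
\emph{Theoretical Computer Science}, 36, 1985.

\bibitem[Knu98]{Knu98}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 3: Sorting and Searching}.
Addison-Wesley, second edition, 1998.

\bibitem[KSY19]{KSY19}
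J.~Kawahara, T.~Saitoh, and R.~Yoshinaka.
The time complexity of permutation routing via matching, token swapping and a variant.
\emph{Journal of Graph Algorithms and Applications}, 23(1), 2019. arXiv:1612.02948.

\bibitem[MNO\(^+\)16]{MNO16}
T.~Miltzow, L.~Narins, Y.~Okamoto, G.~Rote, A.~Thomas, and T.~Uno.
Approximation and hardness of token swapping. In \emph{ESA}, 2016. arXiv:1602.05150.

\bibitem[RW90]{RW90}
D.~Ratner and M.~Warmuth.
The \((n^2-1)\)-puzzle and related relocation problems.
\emph{Journal of Symbolic Computation}, 10, 1990.

\bibitem[YDI\(^+\)15]{YDI15}
K.~Yamanaka, E.~D. Demaine, T.~Ito, J.~Kawahara, M.~Kiyomi, Y.~Okamoto, T.~Saitoh,
A.~Suzuki, K.~Uchizawa, and T.~Uno.
Swapping labeled tokens on graphs. \emph{Theoretical Computer Science}, 586, 2015.

\bibitem[YHK\(^+\)18]{YHK18}
K.~Yamanaka, T.~Horiyama, J.~M. Keil, D.~Kirkpatrick, Y.~Otachi, T.~Saitoh, R.~Uehara,
and Y.~Uno.
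Swapping colored tokens on graphs. \emph{Theoretical Computer Science}, 729, 2018.
arXiv:1803.06816.

\bibitem[ZZJ\(^+\)18]{ZZJ18}
S.~Zhang, D.~Zhu, H.~Jiang, J.~Ma, J.~Guo, and H.~Feng.
Can a permutation be sorted by best short swaps?
In \emph{CPM}, LIPIcs 105, 14:1--14:12, 2018.

\end{thebibliography}

\end{document}
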